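\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title[Long even cycles in $k$-coloured graphs]
{Long monochromatic even cycles\\ in $k$-edge-coloured graphs\\ of given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every number of colours $k$ and every sufficiently small $c>0$, we find the asymptotic length of the longest monochromatic cycle forced in a $k$-edge-coloured graph with $N$ vertices and minimum degree about $cN$. For the other values of $c$ the answer consists of finitely many computable linear pieces. We also prove a bound valid for all $c$ and list all the cases in which it is attained. In particular, for each $k\ge3$, minimum degree slightly below $(1-\frac1{2k})N$ forces a monochromatic cycle of length $(1/k-o(1))N$, and this length is best possible.
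\end{abstract}

\maketitle

\section{Introduction}

By a \emph{$k$-coloured graph} we mean a graph whose edges are coloured with $k$ colours. Schelp~\cite{Schelp} proposed to study Ramsey problems for paths and cycles in which the complete graph is replaced by an arbitrary graph of large minimum degree. In its general form the question is due to Li, Nikiforov and Schelp~\cite{LNS}, who stated it for two colours: how long a monochromatic cycle must a coloured graph with $N$ vertices and minimum degree $cN$ contain?

For $0<c\le 1$, let $\Phi_k(c)$ be the supremum of all $x$ for which there is $\gamma>0$ such that, for large $N$, each $k$-coloured graph $G$ on $N$ vertices with $\delta(G)\ge(c-\gamma)N$ has a monochromatic cycle of length at least $xN$. For two colours and $c>3/4$ the problem was solved by Benevides, \L uczak, Scott, Skokan and White~\cite{BLSSW} (see also \cite{BKLL,GS,SW}), and White~\cite{W} found the whole function $\Phi_2$. In our notation his answer is the following.

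\begin{theorem}\label{thm:white}
If $c>3/4$, then $\Phi_2(c)=2/3$. If $c\le3/4$, then $\Phi_2(c)=\min\{2c/3,1/q\}$, where $q$ is the largest integer with $(2q-1)/q^2\ge c$.
\end{theorem}

Much less is known for more colours. \L uczak and Rahimi~\cite{LR} proved that $\Phi_3(c)=1/2$ for $c>7/8$. For $k\ge4$ we know of no published value of $\Phi_k$. The Erd\H os--Gallai theorem gives $\Phi_k(c)\ge c/k$, while a construction of Sun, Yang, Xu and Li~\cite{SYXL} and a theorem of Knierim and Su~\cite{KS}, which improved on~\cite{DJR}, place $\Phi_k(1)$ between $1/(k-1/2)$ and $1/(k-1)$.

Here we deal with an arbitrary number of colours. For $q\ge2$ put
$$c_q=c_q(k)=\frac{kq-k+1}{q^2}.$$
This sequence decreases to $0$. A \emph{$(k,q)$-net} is a set of $q^2$ points together with $k$ partitions of it into $q$ lines, such that any two lines from different partitions share exactly one point. It is equivalent to $k-2$ mutually orthogonal Latin squares of order $q$. It exists for all prime powers $q\ge k-1$ and, by a theorem of Chowla, Erd\H os and Straus~\cite{CES}, for all $q$ which are large enough in terms of $k$. Our main result is the following.

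\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all integers $k\ge2$ and $q\ge Ck^3$, and every $\eta>0$, the following holds for large $N$. Each $k$-coloured graph $G$ on $N$ vertices with $\delta(G)\ge(c_{q+1}+\eta)N$ contains, in one of the colours, cycles of all even lengths between $4$ and $(1/q-\eta)N$.
\end{theorem}

In Section~\ref{sec:example} we recall that a $(k,q)$-net gives graphs with minimum degree $c_qN-1$ and no monochromatic cycle longer than $N/q$. Thus, for large $q$, neither $c_{q+1}$ nor $1/q$ can be improved in Theorem~\ref{thm:main}. This answers the question of Li, Nikiforov and Schelp for every $k$, up to a finite computation.

\begin{theorem}\label{thm:shape}
For every $k\ge2$ there exists $q_0$ such that the following holds.
\begin{enumerate}
\item[(i)] If $q\ge q_0$ and $c_{q+1}<c\le c_q$, then $\Phi_k(c)=1/q$.
\item[(ii)] The interval $[c_{q_0},1]$ splits into finitely many intervals on each of which $\Phi_k$ is linear. Their endpoints and the coefficients are rational, and can be found by solving finitely many linear programs.
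\end{enumerate}
\end{theorem}

Our last theorem concerns all densities. Let
$$\psi(x)=\max\big\{(k-1/2)x,\ kx-(k-1)x^2\big\}.$$
The function $\psi$ is strictly increasing for $x\ge0$, and its two branches meet at $x=1/(2k-2)$.

\begin{theorem}\label{thm:all}
Let $k\ge3$ and $0<c\le1$. Then $\Phi_k(c)\ge\psi^{-1}(c)$, with equality if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $c=c_q$ for some $q\ge2k-2$ for which a $(k,q)$-net exists. Then $\Phi_k(c)=1/q$.
\item[(b)] $c=(2k-1)/(mk)$, where $m=2$, or $m=3$ and $k\ge4$. Then $\Phi_k(c)=2/(mk)$.
\end{enumerate}
Furthermore, in each of these cases $\Phi_k$ is constant on $[c-\gamma,c]$ for some $\gamma>0$.
\end{theorem}

For $c=1$ the inequality is the bound of Knierim and Su. Part~(a) explains why we cannot hope for a formula in Theorem~\ref{thm:shape}(ii). For instance, $\Phi_5(0.46)=1/10$ if and only if there are three mutually orthogonal Latin squares of order ten. Part~(b), for $m=2$, gives a sharp result for very dense graphs and any number of colours.

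\begin{corollary}\label{cor}
For every $k\ge3$ there exists $\gamma>0$ such that for every $\eta>0$ and large $N$, each $k$-coloured graph $G$ on $N$ vertices with $\delta(G)\ge(1-\frac1{2k}-\gamma)N$ contains, in one of the colours, cycles of all even lengths between $4$ and $(1/k-\eta)N$. The constant $1/k$ cannot be increased.
\end{corollary}

By Theorem~\ref{thm:white}, no such $\gamma$ exists for $k=2$. We stress that we do not find $\Phi_k(1)$ for $k\ge4$, nor do we decide whether $\Phi_k$ is constant near $1$, as Schelp's heuristic suggests. Theorem~\ref{thm:shape} only reduces these two questions to a finite problem for each $k$.

As in \cite{L,LR}, we use the Regularity Lemma to pass from cycles to matchings in monochromatic components. The main new ingredient is Lemma~\ref{l:stairs}. It says that when components are small, unequal sizes never help to increase the minimum degree.

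\section{Basic tools}

We first recall the correspondence between cycles and matchings introduced by \L uczak~\cite{L}. The form below follows from the degree version of the Regularity Lemma; see \cite{BLSSW,FL}.

\begin{lemma}\label{l:reg}
For all $k$, $M_0$ and $\gamma>0$, and every $k$-coloured graph $G$ with a large enough number $N$ of vertices, there is a $k$-coloured graph $R$ on $M\ge M_0$ vertices with $\delta(R)/M\ge\delta(G)/N-\gamma$ and the following property. If a component of $R$ of the $i$th colour has a matching saturating $xM$ vertices, then $G$ contains cycles of the $i$th colour of all even lengths between $4$ and $(x-\gamma)N$.\qed
\end{lemma}

Graphs with no large matching are described as in~\cite{LR}.

\begin{lemma}\label{l:tutte}
Let $F=(V,E)$ have at most $M$ vertices and no matching saturating more than $n$ vertices. Then there is a partition $V=S\cup U\cup T$ such that $2|S|+|U|\le n+\sqrt M$, no edge joins $T$ to $U$, and $F[T]$ has maximum degree less than $\sqrt M$.
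\end{lemma}

\begin{proof}
By the Tutte--Berge formula, there is a set $S$ such that $F-S$ has at least $|V|+|S|-n$ components. Let $T$ be the union of those with at most $\sqrt M$ vertices, and let $U$ be the union of the others. The number of components is at most $|T|+\sqrt M$, so $2|S|+|U|=|V|+|S|-|T|\le n+\sqrt M$.
\end{proof}

This suggests the following model. A \emph{pattern} $\Pi$ is a finite set $\Omega$, with positive weights $w(v)$ summing to one, on which each colour $i=1,\dots,k$ defines a partition into \emph{blocks}. Each block $B$ is split into three, possibly empty, sets $S_B$, $U_B$, $T_B$. For a point $v$ which lies in a block $B$ of the $i$th colour we put
$$\Gamma_i(v)=\begin{cases}B&\text{if }v\in S_B,\\ S_B\cup U_B&\text{if }v\in U_B,\\ S_B&\text{if }v\in T_B,\end{cases}$$
and $\Gamma(v)=\bigcup_i\Gamma_i(v)$. Note that $u\in\Gamma_i(v)$ if and only if $v\in\Gamma_i(u)$, and that $v\in\Gamma_i(v)$ unless $v\in T_B$. Let $\lambda(B)=2w(S_B)+w(U_B)$, and
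$$\delta(\Pi)=\min_v w(\Gamma(v)),\qquad \lambda(\Pi)=\max_B\lambda(B).$$
Finally, for $0<c\le1$, let $\varphi(c)=\inf\{\lambda(\Pi):\delta(\Pi)\ge c\}$.

The \emph{shape} of a pattern is what remains when its weights are forgotten. The use of a linear program for each shape is similar to the approach of Guggiari and Scott~\cite{GuS} to monochromatic components.

\begin{lemma}\label{l:finite}
For every $a>0$ there is an explicit finite family of shapes such that each pattern $\Pi$ with $\delta(\Pi)\ge a$ can be replaced by a pattern of one of these shapes without decreasing $\delta$ or increasing $\lambda$.

Consequently, the infimum in the definition of $\varphi$ is attained, and $\varphi$ is non-decreasing and continuous from the left. For rational $a$, on $[a,1]$ it consists of finitely many computable linear pieces with rational endpoints and coefficients.
\end{lemma}

\begin{proof}
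Let $\lambda=\lambda(\Pi)$. If the three parts of a block $B$ of the $i$th colour have weights $s,u,t$, then
$$\sum_{v\in B}w(v)w(\Gamma_i(v))=(s+u)^2+2st\le\lambda w(B).$$
Summing over all blocks we get $\lambda\ge a/k$.

As long as some colour has two blocks with $\lambda(B)\le\lambda/2$, we merge them part by part. This can only enlarge the sets $\Gamma(v)$. The numbers $\lambda(B)$ of one colour sum to at most $2$, so in the end each colour has at most $4k/a+1$ blocks. We then identify points which lie in the same parts of the same blocks in all colours. This leaves a bounded number of points.

For a fixed shape, minimising $\lambda$ subject to $\delta\ge c$ is a linear program with integer coefficients and parameter $c$. We may allow zero weights in it, since points of weight zero can be deleted afterwards. The program is feasible for $c$ up to and including some rational value, and there its optimum is a continuous, piecewise linear function of $c$ with rational data. On $[a,1]$ the function $\varphi$ is the minimum of finitely many such functions.
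\end{proof}

\begin{lemma}\label{l:equal}
We have $\Phi_k=\varphi$. Moreover, for all $c\in(0,1]$ and $\eta>0$ there is $\gamma>0$ such that, for large $N$, each $k$-coloured graph $G$ on $N$ vertices with $\delta(G)\ge(c-\gamma)N$ contains, in one of the colours, cycles of all even lengths between $4$ and $(\varphi(c)-\eta)N$.
\end{lemma}

\begin{proof}
Choose $0<\gamma<\min\{c,\eta\}/3$ with $\varphi(c-3\gamma)\ge\varphi(c)-\eta/3$, and apply Lemma~\ref{l:reg} to $G$ with $M_0\ge(k/\gamma)^2$. Let $xM$ be the largest number of vertices saturated by a matching in a monochromatic component of $R$. Give the vertices of $R$ equal weights, take the monochromatic components (including trivial ones) as blocks, and split them according to Lemma~\ref{l:tutte}. The set $\Gamma(v)$ contains all but at most $k\sqrt M\le\gamma M$ neighbours of $v$. Hence this pattern has $\delta\ge c-3\gamma$ and $\lambda\le x+\gamma$. It follows that $x-\gamma\ge\varphi(c)-\eta$, which proves the second assertion and the inequality $\Phi_k\ge\varphi$.

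Conversely, take a pattern with $\delta(\Pi)\ge c$ and replace each point $v$ by a set $V_v$ of $w(v)N+O(1)$ vertices. If $u\in\Gamma(v)$, join all pairs of distinct vertices from $V_u$ and $V_v$, using the least colour $i$ with $u\in\Gamma_i(v)$. The minimum degree is at least $cN-O(1)$. A monochromatic cycle comes from a single block $B$, and it uses no more vertices from $T_B$ than from $S_B$. Thus its length is at most $\lambda(B)N+O(1)$.
\end{proof}

From now on we work only with patterns.

\section{A large monochromatic component}

Throughout this section $\Pi$ is a pattern with $\lambda=\lambda(\Pi)>0$, and a block $B$ is called \emph{large} if $w(B)>\lambda$. The loss of edges caused by large components is also the source of the bounds in \cite{DJR,KS}. We need it in a form which does not depend on the density of the graph, and so we average degrees only over a part of $\Omega$.

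\begin{lemma}\label{l:large}
Let $k\ge2$. If $\Pi$ has a large block, then $\delta(\Pi)\le(k-1/2)\lambda$.

If, in addition, $k\ge3$ and $\delta(\Pi)=(k-1/2)\lambda>1/2$, then $m=2/(k\lambda)$ is an integer, each colour has exactly $m$ blocks, and every block $B$ has $w(S_B)=\lambda/2$ and $U_B=\emptyset$.
\end{lemma}

\begin{proof}
Let $\delta=\delta(\Pi)$. Suppose that either $\delta>(k-1/2)\lambda$, or $k\ge3$ and $\delta=(k-1/2)\lambda$. Let $X$ be the union of the sets $S_B$ over all large blocks $B$ of all colours. If $v$ lies in a block $B$ of the $i$th colour, then $w(\Gamma_i(v))\le\lambda$ unless $B$ is large and $v\in S_B$. If $v\in T_B$, then $w(\Gamma_i(v))\le\lambda/2$.

\begin{claim}\label{cl:T}
$T_B\subseteq X$ for every block $B$.
\end{claim}

\begin{proof}
If $v\in T_B\setminus X$, then $w(\Gamma(v))\le(k-1/2)\lambda$. Hence equality holds and $k\ge3$. In particular, the sets $\Gamma_j(v)$ for the other $k-1\ge2$ colours are disjoint and have weight $\lambda$. But a set $\Gamma_j(v)$ of weight greater than $\lambda/2$ contains $v$, a contradiction.
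\end{proof}

Let $B$ be a large block of the $i$th colour, with parts of weights $s,u,t$. Since $s+u+t>\lambda\ge2s+u$, we have $t>s$. In particular, $X\ne\emptyset$. By Claim~\ref{cl:T},
\begin{align*}
\sum_{v\in X\cap B}w(v)\big(w(\Gamma_i(v))-\lambda\big)&\le s(t-s)+t(s-\lambda)\\
&=-s\lambda/2-(t-s/2)(\lambda-2s)\le-s\lambda/2,
\end{align*}
and the last inequality is strict unless $s=\lambda/2$. For a block which is not large each term of the corresponding sum is non-positive. Therefore
\begin{align*}
\delta\,w(X)&\le\sum_{v\in X}w(v)\sum_{i=1}^kw(\Gamma_i(v))\\
&\le k\lambda w(X)-\frac\lambda2\sum_{B\text{ large}}w(S_B)\le(k-1/2)\lambda w(X).
\end{align*}
This proves the first assertion.

In the remaining case all these inequalities are equalities. Thus every large block has $w(S_B)=\lambda/2$, and so $U_B=\emptyset$ and $B\subseteq X$. Moreover, for $v\in X$ the sets $\Gamma_i(v)$ are disjoint, their total weight is $\delta$, and $w(\Gamma_i(v))=\lambda$ whenever the block of $v$ of the $i$th colour is not large.

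Let $v\in S_B$, where $B$ is a large block of the $i$th colour. Since $v\in\Gamma_i(v)$, for $j\ne i$ we have $v\notin\Gamma_j(v)$, and so $v\in T_{B'}$ for the block $B'$ of the $j$th colour containing it. Then $w(\Gamma_j(v))<\lambda$, so $B'$ is large and $w(\Gamma_j(v))=\lambda/2$. Hence
$$w(B)=\delta-(k-1)\lambda/2=k\lambda/2.$$
We have also shown that all blocks which meet $X$ are large. Consequently, $\Gamma(v)\subseteq X$ for $v\in X$ and, by symmetry, $\Gamma(v)\cap X=\emptyset$ for $v\notin X$. As $\delta>1/2$, this forces $X=\Omega$. Thus every block is large and has weight $k\lambda/2$.
\end{proof}

\section{Monochromatic components of small size}

Now we study patterns in which all blocks have small weight. We treat $(\Omega,w)$ as a probability space. For $v\in\Omega$, let $r_i=r_i(v)$ be the weight of the block of the $i$th colour containing $v$, and let $w_{ij}=w_{ij}(v)$ be the weight of the intersection of its blocks of colours $i$ and $j$. For $1\le p\le k$ we have $p-p(p-1)/k\ge1$, with equality only for $p=1$ and $p=k$. Applying this to each point which lies in exactly $p\ge1$ of the $k$ blocks of $v$, we get
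\begin{equation}\label{e:point}
\delta(\Pi)\le\sum_ir_i-\frac2k\sum_{i<j}w_{ij}\qquad\text{at every }v\in\Omega.
\end{equation}

\begin{lemma}\label{l:net}
If all blocks of $\Pi$ have weight at most $\mu<k/(3k-3)$, then $\delta(\Pi)\le k\mu-(k-1)\mu^2$. If equality holds, then $q=1/\mu$ is an integer, all blocks have weight $\mu$, any two blocks of different colours meet in a set of weight $\mu^2$, and a $(k,q)$-net exists.
\end{lemma}

\begin{proof}
Put $x_i=\mu-\E r_i\in[0,\mu]$. Let $A$ and $B$ run over the blocks of colours $i$ and $j$, respectively. Then
\begin{equation}\label{e:square}
0\le\sum_{A,B}\big(w(A\cap B)-w(A)w(B)\big)^2=\E w_{ij}-2\E r_ir_j+\E r_i\,\E r_j.
\end{equation}
From $(\mu-r_i)(\mu-r_j)\ge0$ we get $\E r_ir_j\ge\mu^2-\mu(x_i+x_j)$, and so
$$\E w_{ij}\ge\mu^2-\mu(x_i+x_j)-x_ix_j\ge\mu^2-\tfrac32\mu(x_i+x_j).$$
Taking the expectation in \eqref{e:point} we arrive at
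$$\delta(\Pi)\le k\mu-(k-1)\mu^2-\Big(1-\frac{3(k-1)\mu}k\Big)\sum_ix_i,$$
which gives the inequality.

In the case of equality all $x_i$ vanish, so each colour has $q=1/\mu$ blocks of weight $\mu$. Equality in \eqref{e:square} shows that $w(A\cap B)=\mu^2$. Equality in \eqref{e:point} shows that two points which share a block in two colours share a block in all colours. Identifying such points, we obtain a $(k,q)$-net.
\end{proof}

For $\mu=1/q$ the bound of Lemma~\ref{l:net} equals $c_q$. The next result shows that, for large $q$, the same bound remains true until the weight of a block reaches $1/(q-1)$.

\begin{lemma}\label{l:stairs}
There is an absolute constant $C\ge1$ such that the following holds for $k\ge2$ and $q\ge Ck^3$. If all blocks of $\Pi$ have weight less than $1/(q-1)$, then $\delta(\Pi)\le c_q$.
\end{lemma}

Simple averaging does not suffice here, because unequal blocks do increase the average of $\sum_ir_i$. However, to increase its minimum they must be negatively correlated in different colours, and this makes the intersections $w_{ij}$ larger. To compare the two effects we average \eqref{e:point} with a weight which favours the points lying in small blocks.

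\begin{proof}[Proof of Lemma~\ref{l:stairs}]
All constants hidden in $O(\cdot)$ are absolute. Suppose that $\delta(\Pi)>c_q$, and define
$$\eps_i=qr_i-1,\qquad\eps=\sum_i\eps_i,\qquad h_{ij}=\frac{w_{ij}}{r_ir_j}.$$
Multiplying \eqref{e:point} by $q$ we see that, at every point,
\begin{equation}\label{e:Z}
Z=\eps-\frac2{kq}\sum_{i<j}\big((1+\eps_i)(1+\eps_j)h_{ij}-1\big)>0.
\end{equation}
In particular, $\eps>-(k-1)/q$. Since $\eps_i<1/(q-1)$ for all $i$, it follows that
\begin{equation}\label{e:small}
\sum_i|\eps_i|\le\frac{2k}{q-1}+\frac{k-1}q\le\frac{4k}q.
\end{equation}

For blocks $A$ and $B$ of colours $i$ and $j$, write $h(A,B)=w(A\cap B)/(w(A)w(B))$, and let
$$\chi_{ij}^2=\sum_{A,B}w(A)w(B)\big(h(A,B)-1\big)^2=\E h_{ij}-1.$$
Put $\chi^2=\sum_{i<j}\chi_{ij}^2$, $\sigma_i^2=\E\eps_i^2$ and $\sigma^2=\sum_i\sigma_i^2$. By \eqref{e:small}, $\sigma\le4k/q$.

\begin{claim}\label{cl:moments}
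$\E\eps\le2\sigma^2$ and $\E\eps^2\ge\sigma^2-O\big(k(\sigma^2+\sigma\chi)/q\big)$.
\end{claim}

\begin{proof}
The number of blocks of the $i$th colour equals $\E(1/r_i)$. It is an integer greater than $q-1$, so $\E\big(1/(1+\eps_i)\big)\ge1$. Since $1/(1+\eps_i)=1-\eps_i+\eps_i^2/(1+\eps_i)$, we get $\E\eps_i\le2\sigma_i^2$, and the first inequality follows.

The positive terms among $\E\eps_1,\dots,\E\eps_k$ sum to at most $2\sigma^2$, and the negative ones sum to at least $-4k/q$. Hence
$$\sum_{i\ne j}\E\eps_i\,\E\eps_j\ge-16k\sigma^2/q.$$
Moreover, $\eps_i$ is constant on each block of the $i$th colour, and so the Cauchy--Schwarz inequality gives
\begin{align*}
|\E\eps_i\eps_j-\E\eps_i\,\E\eps_j|&=\Big|\sum_{A,B}w(A)w(B)\big(h(A,B)-1\big)\eps_i(A)\eps_j(B)\Big|\\
&\le\chi_{ij}\sigma_i\sigma_j.
\end{align*}
The sum of the right-hand sides over $i\ne j$ is at most $\sqrt2\chi\sigma^2=O(k\sigma\chi/q)$. Expanding $\E\eps^2$ we obtain the second inequality.
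\end{proof}

\begin{claim}\label{cl:h}
For every real function $\xi$ on $\Omega$,
$$\E|(h_{ij}-1)\xi|\le\sqrt2\,\chi_{ij}(\E\xi^2)^{1/2}+2\chi_{ij}^2\max|\xi|.$$
\end{claim}

\begin{proof}
A random point lies in $A\cap B$ with probability $w(A)w(B)h(A,B)$. Thus the points with $h_{ij}\le2$ contribute at most $2\chi_{ij}^2$ to $\E(h_{ij}-1)^2$, and for them we use the Cauchy--Schwarz inequality. For $h>2$ we have $h(h-1)\le2(h-1)^2$, so the remaining points contribute at most $2\chi_{ij}^2$ to $\E|h_{ij}-1|$.
\end{proof}

By \eqref{e:small}, the function $1-4\eps$ is positive, so $\E(1-4\eps)Z>0$. Define $\xi_{ij}$ by
$$1+\xi_{ij}=(1-4\eps)(1+\eps_i)(1+\eps_j).$$
Then $|\xi_{ij}|=O(\sum_l|\eps_l|)$, and hence $\max|\xi_{ij}|=O(k/q)$ and $\E\xi_{ij}^2=O(k\sigma^2)$. Furthermore,
\begin{multline*}
(1-4\eps)\big((1+\eps_i)(1+\eps_j)h_{ij}-1\big)\\
=(h_{ij}-1)(1+\xi_{ij})+(1-4\eps)(\eps_i+\eps_j+\eps_i\eps_j).
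\end{multline*}
The last terms, summed over $i<j$, give $(k-1)\eps+O(k^2\sum_l\eps_l^2)$. By Claim~\ref{cl:h} and the inequality $\sum_{i<j}\chi_{ij}\le k\chi$,
$$\sum_{i<j}\E(h_{ij}-1)(1+\xi_{ij})=\chi^2+O\big(k^{3/2}\sigma\chi+k\chi^2/q\big).$$
Substituting this into \eqref{e:Z} and using Claim~\ref{cl:moments}, we get
\begin{align*}
\E(1-4\eps)Z&=\Big(1-\frac{2(k-1)}{kq}\Big)\E\eps-4\E\eps^2-\frac{2\chi^2}{kq}+O\Big(\frac{k(\sigma^2+\sigma\chi)}q+\frac{\chi^2}{q^2}\Big)\\
&\le-2\Big(\sigma^2+\frac{\chi^2}{kq}\Big)+O\Big(\frac{k(\sigma^2+\sigma\chi)}q+\frac{\chi^2}{q^2}\Big).
\end{align*}
Finally,
$$\frac{k\sigma\chi}q\le\Big(\frac{k^3}q\Big)^{1/2}\Big(\sigma^2+\frac{\chi^2}{kq}\Big),$$
and the other two error terms together obey the same bound. Hence, if $C$ is large enough, $\E(1-4\eps)Z\le0$. This contradiction completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:shape} and~\ref{thm:all}}

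\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{l:equal}, it suffices to show that $\varphi(c)\ge1/q$ for $c>c_{q+1}$. Suppose that a pattern $\Pi$ has $\delta(\Pi)>c_{q+1}$ and $\lambda(\Pi)<1/q$. Since $q\ge4k$,
$$qc_{q+1}=\frac{q(kq+1)}{(q+1)^2}\ge k\Big(1-\frac2q\Big)\ge k-\frac12,$$
and so $\delta(\Pi)>(k-1/2)\lambda(\Pi)$. By Lemma~\ref{l:large}, no block is large, and therefore all blocks have weight less than $1/q$. Now Lemma~\ref{l:stairs}, with $q+1$ in place of $q$, gives $\delta(\Pi)\le c_{q+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Take $q_0\ge Ck^3$ such that $(k,q)$-nets exist for all $q\ge q_0$. We have just seen that $\varphi(c)\ge1/q$ for $c>c_{q+1}$, and the first example of Section~\ref{sec:example} gives $\varphi(c)\le1/q$ for $c\le c_q$. Since $\Phi_k=\varphi$, this proves (i). Part (ii) follows from Lemma~\ref{l:finite}.
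\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\Pi$ be any pattern with $\delta=\delta(\Pi)>0$ and $\lambda=\lambda(\Pi)$. We show that $\delta\le\psi(\lambda)$, and describe $\Pi$ when equality holds. We may assume that $\delta\ge(k-1/2)\lambda$. Then $\lambda\le2/(2k-1)<k/(3k-3)$, because $k\ge3$.

\medskip

{\em Case 1.} $\Pi$ has no large block.

\smallskip

By Lemma~\ref{l:net}, $\delta\le k\lambda-(k-1)\lambda^2\le\psi(\lambda)$. If $\delta=\psi(\lambda)$, then $\lambda\le1/(2k-2)$ and equality holds in Lemma~\ref{l:net}. Thus $\lambda=1/q$ and $\delta=c_q$ for some $q\ge2k-2$ for which a $(k,q)$-net exists.

\medskip

{\em Case 2.} $\Pi$ has a large block.

\smallskip

By Lemma~\ref{l:large}, $\delta=(k-1/2)\lambda\le\psi(\lambda)$. If $\delta=\psi(\lambda)$, then $\lambda\ge1/(2k-2)$, and so $\delta>1/2$. The second part of Lemma~\ref{l:large} gives $\lambda=2/(mk)$ and $\delta=(2k-1)/(mk)$ for an integer $m$. Here $m\ge2$, since $\delta\le1$, and $m\le4-4/k$, since $\lambda\ge1/(2k-2)$. So $m=2$, or $m=3$ and $k\ge4$.

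\medskip

The infimum defining $\varphi(c)$ is attained. Hence $\varphi(c)\ge\psi^{-1}(c)$, and equality implies (a) or (b). The converse follows from the examples of Section~\ref{sec:example}.

It remains to prove the last assertion. Let $c$ satisfy (a) or (b), and put $\lambda=\psi^{-1}(c)$. Suppose that there are patterns $\Pi_n$ with $\delta(\Pi_n)\ge c-1/n$ and $\lambda(\Pi_n)<\lambda$ for arbitrarily large $n$. By Lemma~\ref{l:finite} and compactness, we may assume that they have the same shape, on a set $\Omega$, and that their weights converge to a limit $w$. Some points may have $w(v)=0$, but
\begin{equation}\label{e:limit}
w(\Gamma(v))\ge c\ge(k-1/2)\lambda\qquad\text{for all }v\in\Omega,
\end{equation}
including these points. After deleting them we are left with a pattern $\Pi$ such that
$$c\le\delta(\Pi)\le\psi(\lambda(\Pi))\le\psi(\lambda)=c.$$
Thus $\lambda(\Pi)=\lambda$, and $\Pi$ is one of the extremal patterns described above.

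Assume that $\Pi$ is as in Case 1, with $\lambda=1/q$. Then each block in $\Omega$ has limit weight $0$ or $\lambda$, and any two blocks of weight $\lambda$ and different colours overlap in a set of positive weight. Therefore the union of $k-1\ge2$ blocks of different colours has weight less than $(k-1)\lambda$. By \eqref{e:limit}, $w(\Gamma_i(v))>\lambda/2$ for all $v$ and $i$. It follows that there are no blocks of limit weight zero, and that all the sets $T_B$ are empty. So $\Pi_n$ has exactly $q$ blocks of each colour, and for each of them $\lambda(B)$ is at least its weight. This gives $\lambda(\Pi_n)\ge1/q$, a contradiction.

Now assume that $\Pi$ is as in Case 2, with $\lambda=2/(mk)$. Exactly $mk$ blocks have positive limit weight, and they satisfy $w(S_B)=\lambda/2$ and $w(U_B)=0$. A point $v$ outside these $mk$ sets $S_B$ would have $w(\Gamma(v))\le k\lambda/2$, contrary to \eqref{e:limit}. Hence these sets cover $\Omega$. But in $\Pi_n$ each of them has weight less than $\lambda/2=1/(mk)$, which is impossible.
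\end{proof}

Corollary~\ref{cor} follows from Theorem~\ref{thm:all}(b) with $m=2$, Lemma~\ref{l:equal}, and the second example below.

\section{Examples}\label{sec:example}

We end with the two families of extremal patterns. They are turned into coloured graphs as in the proof of Lemma~\ref{l:equal}.

The first family is the standard colouring by parallel classes; compare \cite{GS2,SW,W}. Let $\Omega$ be the set of points of a $(k,q)$-net, with equal weights. The blocks of the $i$th colour are the lines of the $i$th partition, and $U_B=B$ for each of them. The $k$ lines through a point cover $k(q-1)+1$ points, so $\delta(\Pi)=c_q$ and $\lambda(\Pi)=1/q$. If $q^2$ divides $N$, the corresponding graph has minimum degree $c_qN-1$ and no monochromatic component with more than $N/q$ vertices.

For the second family let $m\ge2$ and $\Omega=\{1,\dots,k\}\times\mathbb Z_m$, again with equal weights. The $i$th colour has one block $B=B_{i,x}$ for each $x\in\mathbb Z_m$, where
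$$S_B=\{(i,x)\},\qquad U_B=\emptyset,\qquad T_B=\{(j,x):j>i\}\cup\{(j,x+1):j<i\}.$$
For $m=2$ this is the colouring of Sun, Yang, Xu and Li~\cite{SYXL} with $k+1$ colours, from which the last colour has been removed. The set $\Gamma((i,x))$ consists of the $k$ points of $B_{i,x}$, the points $(j,x)$ with $j<i$, and the points $(j,x-1)$ with $j>i$. These $2k-1$ points are distinct, so
$$\delta(\Pi)=\frac{2k-1}{mk}\qquad\text{and}\qquad\lambda(\Pi)=\frac2{mk}.$$
In particular, for $m=2$ and $N$ divisible by $2k$ we obtain a $k$-coloured graph with minimum degree $(1-\frac1{2k})N-1$ in which no monochromatic cycle is longer than $N/k$.

\end{document}
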